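\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Dirichlet form analysis of degenerate Jacobi processes on singular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study diffusions on semialgebraic domains whose covariance is tangential to the boundary and whose drift comes from a Jacobi weight $\prod_i p_i^{\alpha_i}$, up to tangential and entering vector fields. The boundary may have arbitrary singularities, and the process may hit them. The covariance is smooth and may degenerate in any way. We prove existence and uniqueness in law from every starting point. On compact domains the semigroup preserves smoothness up to the boundary. In the symmetric case the generator is essentially self-adjoint, and the solution is the process of the Dirichlet form. For analytic coefficients, uniqueness persists when the exponents depend on the state. The proofs use a Sobolev scale, defined for an arbitrary measure, in which symmetric differential operators with analytic coefficients satisfy pseudodifferential commutator bounds.
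\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Jacobi or Wright--Fisher process is the simplest instance of an equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+a(X_t)^{1/2}\,dW_t
\end{equation}
on a closed set $E\subset\RR^d$ whose noise vanishes like a square root in the normal direction. Its relatives live on simplices in population genetics, on cones of matrices in finance, and on domains bounded by discriminants in random matrix theory. For an interval, Grothaus and Sauerbrey \cite{GS} constructed the process from a Dirichlet form and identified it with the solution of \eqref{sde}. That identification rests on the Yamada--Watanabe criterion, which is one-dimensional. In this article we prove uniqueness and the identification in every dimension, for arbitrary semialgebraic domains and without any ellipticity.

Let $p_1,\dots,p_k$ be real polynomials. Let $D$ be a nonempty union of connected components of $\{p_1>0,\dots,p_k>0\}$, and put $E=\overline D$. A smooth vector field $v$ is \emph{tangential} if $v\cdot\nabla p_i\in p_i\,C^\infty(\RR^d)$ for all $i$. Let $a$ be a smooth field of symmetric matrices on $\RR^d$, positive semidefinite on $E$, such that
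\begin{equation}\label{tang}
a\nabla p_i=p_ih_i,\qquad i=1,\dots,k,
\end{equation}
with smooth vector fields $h_i$. This is the usual way to express that the noise does not cross the boundary, see \cite{FL}. We consider drifts of the form
\begin{equation}\label{drift}
b=\tfrac12\dv a+\tfrac12\sum_i\alpha_ih_i+v+w .
\end{equation}
The first two terms form the drift which is reversible for the Jacobi weight $\rho=\prod_ip_i^{\alpha_i}$. Our assumptions are the following.
\begin{enumerate}[label=(A\arabic*)]
\item The $\alpha_i$ are real numbers, and $\prod_ip_i^{\alpha_i+\eta}$ is integrable over bounded subsets of $D$ for every $\eta>0$.
\item The field $v$ is tangential. The field $w$ is polynomial and \emph{entering}: on each bounded subset of $D$ we have $w\cdot\nabla p_i\ge-Cp_i$ and $\alpha_i\,w\cdot\nabla p_i\ge-Cp_i$ for all $i$.
\item On $E$ we have $|a(x)|+|b(x)|^2\le C(1+|x|^2)$.
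\end{enumerate}
For $a=\sigma^2x(1-x)$ and $\rho=x^\beta(1-x)^\alpha$, condition (A1) reads $\alpha,\beta\ge-1$. This is the whole range in which the Jacobi SDE has global solutions, absorbing boundaries included. We write
\[
Gf=\tfrac12\,a:\nabla^2f+b\cdot\nabla f,\qquad \Gamma(f,g)=\tfrac12\nabla f\cdot a\nabla g,
\]
and $C^\infty(E)$ for the restrictions to $E$ of smooth functions on $\RR^d$.

\begin{thm}\label{main}
Assume \eqref{tang}, \eqref{drift} and (A1)--(A3).
\begin{enumerate}[label=(\roman*)]
\item For every $x\in E$, equation \eqref{sde} has an $E$-valued weak solution starting at $x$, and its law $P_x$ is unique. The family $(P_x)$ is strong Markov and weakly continuous in $x$.
\item If $E$ is compact, the transition semigroup maps $C^\infty(E)$ into itself.
\item Let $w=0$ and $v=\frac12a\nabla U$ with $U$ smooth, and let $dm=1_De^U\rho\,dx$ be locally finite. Then $(G,C_c^\infty(\RR^d))$ is essentially self-adjoint in $L^2(m)$, and $(P_x)$ is associated with the closure of $\EE(f,g)=\int\Gamma(f,g)\,dm$.
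\end{enumerate}
\end{thm}

General mutation rates lead to exponents which vary along the boundary. We treat these for analytic coefficients.

\begin{thm}\label{variable}
Assume \eqref{tang}, \eqref{drift} and (A3), where $a,h_i,v,w$ and now also the $\alpha_i$ are real-analytic functions on $\RR^d$. Let $v$ be tangential and $w$ entering. Suppose that for each $x\in E$ there is $\eta>0$ such that $\prod_ip_i^{\alpha_i(x)-\eta}$ is integrable over $D$ near $x$. Then Theorem \ref{main} (i) holds.
\end{thm}

If $a$ is $C^2$ and positive semidefinite on all of $\RR^d$, its square root is locally Lipschitz. Uniqueness and Oleinik's regularity estimates are then classical \cite{SV}. At a square root boundary no such extension of $a$ exists, and the known results follow three routes.

The first uses algebraic structure. It covers the classical Wright--Fisher covariance \cite{Eth}, affine processes \cite{CFMT}, and polynomial diffusions whose moments determine their law \cite{FL}. The second perturbs a model operator at a corner with normal crossings \cite{ABBP,BP,EM}. It needs a nondegeneracy condition, or a degeneracy of prescribed form as for the catalytic networks in \cite{DP}. The third is pathwise and concerns particular equations or a sufficiently strong inward drift, see \cite{DeB} and the recent works \cite{GM,XX}. We know of no earlier theorem which allows either general boundary singularities with smooth variable coefficients, or an arbitrary degeneracy at such singularities.

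Our results also bear on the uniqueness question for polynomial diffusions on unbounded sets, which is left open in \cite{FL}. They settle it for the drifts described above. These include the diffusions which are reversible for a weight $e^U\rho$. Taking $\alpha_i=0$, they also include every drift satisfying the Feller type condition $(b-\frac12\dv a)\cdot\nabla p_i\ge-Cp_i$. We do not settle the question in full. Lower-dimensional singular state spaces are not covered. Neither are attainable faces whose exponent does not extend analytically to the singular points.

The idea of the proof is to measure smoothness in a scale adapted to the measure. We diagonalize the inner product of $L^2(m)$ simultaneously with that of a space of holomorphic functions. This gives an operator $N$ which plays the role of the degree of a Jacobi polynomial. A differential operator with analytic coefficients can hardly raise this degree. If it is symmetric, it can therefore hardly lower it either. This yields commutator bounds which are independent of the measure, and so of the singularities of its support.

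Doubly orthogonal systems go back to Bergman \cite{Ber}, and the resulting Hilbert scales were studied by Zakharyuta \cite{Zak}. Our operator classes are those of Connes and Moscovici \cite{CM}, and the energy estimate is a double commutator version of Nelson's argument \cite{Nel}. For analytic coefficients, the self-adjointness statement is close to the Stieltjes vector theorem \cite{MM}. The geometry enters through the Markov inequality of Paw\l ucki and Ple\'sniak \cite{PP}, Malgrange's flatness theorem \cite{Mal} and resolution of singularities.

Section \ref{S2} constructs solutions and reduces uniqueness to bounded domains. Section \ref{S3} develops the Sobolev scale. Section \ref{S4} applies it to the generator and its Dirichlet form. Section \ref{S5} proves the two theorems and gives examples.

\section{Solutions and their localization}\label{S2}

A \emph{solution for $G$} is a continuous $E$-valued process $X$ such that $f(X_t)-\int_0^tGf(X_s)\,ds$ is a martingale for all $f\in C_c^\infty(\RR^d)$. This is equivalent to being a weak solution of \eqref{sde}. In this section the hypotheses of either theorem are in force. We put
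\[
G_0f=\tfrac12\dv(a\nabla f)+\tfrac12\sum_i\alpha_ih_i\cdot\nabla f,\qquad
\ell=1+\sum_i|\nabla\alpha_i|\,|\log p_i| .
\]
Then $G=G_0+(v+w)\cdot\nabla$, and $\ell=1$ for constant exponents.

\begin{lemma}\label{ibp}
Let $B$ be a ball such that $\ell\rho$ is integrable over $D\cap B$, and let $f,g\in C_c^\infty(B)$.
\begin{enumerate}[label=(\roman*)]
\item Even if $a$ is not positive semidefinite, we have
\[
\int_Dg\,G_0f\,\rho\,dx=-\int_D\Big(\Gamma(f,g)+g\sum_i\log p_i\;\Gamma(\alpha_i,f)\Big)\rho\,dx .
\]
\item If the exponents are constant, then $\int_D(v\cdot\nabla f+f\dv_\rho v)\rho\,dx=0$, where $\dv_\rho v=\dv v+\sum_i\alpha_i\,v\cdot\nabla p_i/p_i$.
\item If $f\ge0$, then $\int_Dw\cdot\nabla f\,\rho\,dx\le C\int_Df\ell\rho\,dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. The function $\theta_R=\theta(R^{-1}\sum_i\log p_i)$ vanishes near $\partial D\cap B$ and tends to $1$ on $D$ as $R\to\infty$. If $u$ is tangential and supported in $B$, then $|u\cdot\nabla\theta_R|\le C/R$. Hence $\int_D\dv(\rho u)\,dx=0$. The choices $u=\frac12g\,a\nabla f$ and $u=fv$ give (i) and (ii).

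For (iii), integrate $\dv(\theta_Rf\rho w)$ over $D$, and use $w\cdot\nabla\theta_R\ge-C/R$ and $w\cdot\nabla\log\rho\ge-C\ell$.
\end{proof}

\begin{prop}\label{exist}
There is a solution for $G$ with any initial law on $E$.
\end{prop}

\begin{proof}
Let a smooth $f$ attain its maximum over $E$ at $x$. We claim that $Gf(x)\le0$. By Gronwall's lemma the $p_i$ stay positive along the forward flow of $v+w$ started in $D$. So this flow preserves $E$, and $(v+w)\cdot\nabla f(x)\le0$.

Suppose that $G_0f(x)>0$. This remains true if we replace the exponents by the constants $\alpha_i(x)+\eta$ with small $\eta>0$, and $f$ by $f-|\cdot-x|^4$. Let $\psi$ be smooth and nondecreasing, vanishing exactly on $(-\infty,f(x)-\varepsilon]$. For small $\varepsilon$ we get $\int_D\psi(f)\,G_0f\,\rho\,dx>0$. But by Lemma \ref{ibp} (i) this integral equals $-\int_D\psi'(f)\Gamma(f,f)\rho\,dx\le0$. The claim follows.

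By \cite[Theorem 4.5.4]{EK}, the martingale problem has a solution on the one-point compactification of $E$. Let $\chi\in C_c^\infty(\RR^d)$ equal $1$ near $0$. By (A3), $G(\chi(\cdot/R))\to0$ boundedly on $E$, so the solution stays in $E$ \cite[Theorem 4.3.8]{EK}. It is continuous because $G$ is a differential operator.
\end{proof}

For a ball $B=B(x_0,r)$ put $\phi=r^2-|x-x_0|^2$. Add $p_0=\phi$, with exponent $\alpha_0=0$, to the list of polynomials. Then $\phi^2G$ satisfies our hypotheses on $D\cap B$, with $a,v,w$ replaced by
\[
\phi^2a,\qquad \phi^2v-\phi\,a\nabla\phi,\qquad \phi^2w .
\]
The hypotheses are also invariant under translations and dilations.

\begin{lemma}\label{local}
Suppose that each point of $E$ lies in a ball $B$ with the following property: the initial law of a solution for $\phi^2G$ on $\overline{D\cap B}$ determines its one-dimensional distributions. Then Theorem \ref{main} (i) holds.
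\end{lemma}

\begin{proof}
By \cite[Theorem 4.4.2]{EK}, solutions for $\phi^2G$ are unique in law. Let $X$ be a solution for $G$ starting in $B$, with exit time $\tau$. Let $\sigma_t$ be the inverse of $\int_0^\cdot\phi^{-2}(X_s)\,ds$ on $[0,\tau)$, continued by the value $\tau$. The $\sigma_t$ are bounded stopping times, and $Y_t=X_{\sigma_t}$ satisfies $\sigma_t=\int_0^t\phi^2(Y_s)\,ds$. By optional sampling, $Y$ is a solution for $\phi^2G$. Since $X_{\cdot\wedge\tau}$ is a measurable function of $Y$, its law is determined.

Given $R$, choose $\varepsilon>0$ such that each ball $B(x,\varepsilon)$ with $x\in E$ and $|x|\le R$ lies in one of the balls $B$. Conditioning at the successive times at which $X$ has moved by $\varepsilon$ determines the law of $X$ up to its exit from $B(0,R)$. Letting $R\to\infty$ gives uniqueness.

The strong Markov property follows from \cite[Theorem 4.4.2]{EK}. By (A3), the laws $P_x$ are tight for $x$ in bounded sets. Their limits are solutions, so uniqueness gives continuity in $x$.
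\end{proof}

\section{The Sobolev scale}\label{S3}

Let $m$ be any probability measure on the cube $K=[-\frac14,\frac14]^d$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of the complex space $L^2(m)$. \emph{In the first two subsections no constant depends on $m$.}

\subsection{Orthogonal decomposition}

Let $\HH$ be the Hardy space of the unit polydisc. It consists of the series $f=\sum_\gamma f_\gamma z^\gamma$ with
\[
\|f\|_\HH^2=c_d^2\sum_\gamma|f_\gamma|^2<\infty,\qquad c_d=2^de .
\]
The restriction map $\iota\colon\HH\to L^2(m)$ is compact, has dense range, and has norm at most $1/e$. Its singular value decomposition gives functions $e_j\in\HH$ which form an orthonormal basis of $L^2(m)$ and satisfy
\begin{equation}\label{double}
\langle e_j,g\rangle_\HH=e^{2\lambda_j}\langle e_j,g\rangle\qquad(g\in\HH).
\end{equation}
Here $\lambda_j\ge1$, and only finitely many $\lambda_j$ lie in any bounded set.

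Define $Ne_j=\lambda_je_j$ and $\|f\|_s=\|N^sf\|$, and let $H^s$ be the corresponding space. For real $n$, let $\PP_n\subset\HH$ be the span of the $e_j$ with $\lambda_j\le n$, and put $\PP=\bigcup_n\PP_n$. The projection $\Pi_n$ onto $\PP_n$ is orthogonal in both $L^2(m)$ and $\HH$. Moreover
\begin{equation}\label{eN}
\|e^Ng\|\le\|g\|_\HH\quad(g\in\HH),\qquad\text{with equality on }\PP .
\end{equation}
We call a differential operator \emph{analytic} if its coefficients are bounded and holomorphic on the unit polydisc.

\begin{lemma}\label{bern}
If $T$ is analytic of order $r$, then $\|Tf\|_\HH\le Cn^r\|f\|_\HH$ for $n\ge1$ and $f\in\PP_n$.
\end{lemma}

\begin{proof}
By \eqref{double}, $c_d^2f_\gamma=\langle e^{2N}f,x^\gamma\rangle$. Hence $|f_\gamma|\le4^{-|\gamma|}e^n\|f\|_\HH$. Splitting the sum at $|\gamma|=n$, we get
\[
\sum_\gamma|\gamma|^{2r}|f_\gamma|^2\le\Big(n^{2r}+\sum_\gamma|\gamma|^{2r}(e/4)^{2|\gamma|}\Big)\|f\|_\HH^2 .
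\]
This bounds the derivatives of $f$ in $\HH$. Multiplication by a bounded holomorphic function is bounded on $\HH$.
\end{proof}

\subsection{Commutator estimates}

We identify an operator $T\colon\PP\to L^2(m)$ with its matrix $T_{ij}=\langle Te_j,e_i\rangle$. The commutator $\delta T=[N,T]$ is the matrix with entries $(\lambda_i-\lambda_j)T_{ij}$.

\begin{defi}
For $r\ge0$, a matrix $T$ belongs to $\Psi^r$ if $\|\Pi_n(\delta^lT)\Pi_n\|\le C_ln^r$ for all integers $l\ge0$ and all $n\ge1$.
\end{defi}

\begin{lemma}\label{calc}
If $T\in\Psi^r$, then $\delta^lT\colon H^{s+r}\to H^s$ is bounded for all $l$ and all real $s$. Moreover $\Psi^r\Psi^{r'}\subset\Psi^{r+r'}$.
\end{lemma}

\begin{proof}
Let $Q_p$ be the spectral projection of $N$ on $[2^p,2^{p+1})$, and put $Z=Q_pTQ_q$. For $p\ge q+2$ we have $Z=\int_0^\infty e^{-tN}(\delta Z)e^{tN}dt$, so $\|Z\|\le2^{1-p}\|\delta Z\|$. Iterating, and passing to adjoints if $q\ge p+2$, we obtain
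\[
\|Q_pTQ_q\|\le C_l2^{-l\max(p,q)}\qquad\text{for all }l,\text{ if }|p-q|\ge2 .
\]
The remaining blocks have norm at most $C2^{rq}$. This gives the mapping property for $T$, and equally for $\delta^lT\in\Psi^r$. The statement on products follows from it by the Leibniz rule.
\end{proof}

The next lemma is the point where symmetry is used.

\begin{lemma}\label{key}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item An analytic operator of order $r$ whose matrix is Hermitian or anti-Hermitian belongs to $\Psi^r$.
\item Multiplication by $c\in C^\infty(\RR^d)$ belongs to $\Psi^0$. In particular $\|c\|_s\le C_s$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an operator $T$, consider the entire function $T(z)=e^{zN}\Pi_nT\Pi_ne^{-zN}$. Its norm depends only on $\re z$, and its $l$-th derivative at $0$ is $\Pi_n(\delta^lT)\Pi_n$.

(i) Lemma \ref{bern} and \eqref{eN} give $\|T(1)\|\le Cn^r$. By symmetry, $T(-1)=\pm T(1)^*$. The three lines theorem now gives $\|T(z)\|\le Cn^r$ for $|\re z|\le1$, and Cauchy's estimates conclude the proof.

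(ii) Let $T$ be multiplication by $e^{i\xi\cdot x}$, and write $|\xi|_1=\sum_j|\xi_j|$. Both $T$ and its adjoint have norm $1$ on $L^2(m)$ and norm at most $e^{|\xi|_1}$ on $\HH$. Hence $\|T(z)\|\le e^{|\xi|_1|\re z|}$ for $|\re z|\le1$. Cauchy's estimates on the circle of radius $(1+|\xi|_1)^{-1}$ give $\|T^{(l)}(0)\|\le C_l(1+|\xi|_1)^l$. We may assume that $c$ has compact support, and Fourier inversion gives the first claim. The second follows because $c=c\cdot1$ and $\|e^N1\|\le c_d$.
\end{proof}

\begin{prop}\label{energy}
Let $L=S+V+c+w\cdot\nabla$. Assume that $S\in\Psi^2$ is Hermitian and nonpositive, that $V\in\Psi^1$ is anti-Hermitian, and that $c\in\Psi^0$. Assume that $w\cdot\nabla$ is analytic and satisfies $\re\langle w\cdot\nabla f,f\rangle\le C\|f\|^2$ on $\PP$. Then, for integers $s\ge1$ and $f\in\PP_n$,
\begin{equation}\label{en}
\re\langle Lf,N^{2s}f\rangle\le C_s\|f\|_s^2,\qquad
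\|(1-\Pi_n)Lf\|_s\le C_sn^{-1}\|f\|_{s+3}.
\end{equation}
\end{prop}

\begin{proof}
The Hermitian part of $N^sSN^{-s}$ is $S$ plus the matrix with entries $\frac12(\lambda_i^s-\lambda_j^s)^2(\lambda_i\lambda_j)^{-s}S_{ij}$. This matrix and the Hermitian part of $N^sVN^{-s}$ equal
\[
\frac12\sum_{p,q=0}^{s-1}N^{p+q-s}(\delta^2S)N^{s-2-p-q}
\qquad\text{and}\qquad
\frac12\sum_{p=0}^{2s-1}N^{p-s}(\delta V)N^{s-1-p},
\]
respectively. Both are bounded on $L^2(m)$ by Lemma \ref{calc}, and so is $N^scN^{-s}$. This proves the first inequality for $S+V+c$. The second holds because this operator maps $H^{s+3}$ to $H^{s+1}$.

It remains to treat $A=w\cdot\nabla$. For $t\ge0$ put $f_t=(1-\Pi_t)f$. By Lemma \ref{bern} and \eqref{eN},
\[
\re\langle Af,f_t\rangle\le C\|f_t\|^2+\|e^NA\Pi_tf\|\,\|e^{-N}f_t\|
\le C\|f_t\|^2+Ct\,\|e^{-|N-t|}f\|^2 .
\]
We integrate against $2s\,t^{2s-1}dt$. Since $N^{2s}f=\int_0^\infty2s\,t^{2s-1}f_t\,dt$, and $\int_0^\infty t^{2s}e^{-2|\lambda-t|}dt\le C_s\lambda^{2s}$ for $\lambda\ge1$, this gives the first inequality. Finally,
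\[
\|(1-\Pi_n)Af\|_s\le C_sn^se^{-n}\|e^NAf\|\le C_sn^{s+1}e^{-n}\|e^Nf\|\le C_sn^{-1}\|f\|_{s+3}.\qedhere
\]
\end{proof}

\subsection{Sobolev type embeddings}

Now let $D\subset K$. We use three results of Paw\l ucki and Ple\'sniak \cite{PP}. They hold for the closure $E$ of any bounded open subanalytic set $D$.
\begin{enumerate}[label=(P\arabic*)]
\item Each $x\in E$ is the starting point of a polynomial curve $\zeta_x\colon[0,1]\to E$ with $\operatorname{dist}(\zeta_x(t),D^c)\ge ct^M$. The constants $c,M$ and a bound on the degree are independent of $x$.
\item Polynomials $q$ of degree at most $n$ satisfy $\|\nabla q\|_E\le Cn^M\|q\|_E$.
\item If the distance in $C(E)$ from $f$ to the polynomials of degree at most $n$ is $O(n^{-j})$ for every $j$, then $f\in C^\infty(E)$.
\end{enumerate}
Here $\|\cdot\|_E$ is the supremum norm on $E$. We also write $\|f\|_{C^1}=\|f\|_E+\|\nabla f\|_E$.

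\begin{lemma}\label{embed}
Let $m$ be a probability measure on $E$ with $m\ge\varepsilon^2(p_1\cdots p_k)^L1_D\,dx$, where $0<\varepsilon\le1$ and $L\ge0$. There are $C$ and $M$, depending only on $D$, the $p_i$ and $L$, such that
\begin{equation}\label{nik}
\|g\|_{C^1}\le C\varepsilon^{-1}n^M\big(\|g\|+e^{-n}\|g\|_\HH\big)\qquad(g\in\HH,\ n\ge1).
\end{equation}
Moreover, for $s>M$ and $g\in\PP$,
\begin{equation}\label{tail}
\|g-\Pi_ng\|_{C^1}\le C_s\varepsilon^{-1}n^{M-s}\|g\|_s .
\end{equation}
The same bound holds for $\|g-\Pi_ng\|_E$ if $g\in H^s$ is continuous.
\end{lemma}

\begin{proof}
Let $q$ be a polynomial of degree at most $n$ with $|q(x)|=\|q\|_E=1$. Markov's inequality on $[0,1]$ gives $|q(\zeta_x(t))|\ge\frac12$ for $t=c'n^{-2}$. By (P1) and (P2), there is a ball of radius $c''n^{-M'}$, at distance at least $c''n^{-M'}$ from $D^c$, on which $|q|\ge\frac14$. On this ball, \L ojasiewicz's inequality bounds $p_1\cdots p_k$ from below by a multiple of a negative power of $n$. Together with (P2), and after enlarging $M$, we get
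\[
\|q\|_{C^1}\le C\varepsilon^{-1}n^M\|q\| .
\]
The Taylor polynomial $q$ of degree $n$ of $g\in\HH$ satisfies
\begin{equation}\label{taylor}
\|g-q\|_{C^1}\le Ce^{-n}\|g\|_\HH,
\end{equation}
because $E\subset K$. This proves \eqref{nik}. In particular $\|g\|_{C^1}\le C\varepsilon^{-1}n^M\|g\|$ on $\PP_n$, and summation over dyadic blocks gives \eqref{tail}. For continuous $g\in H^s$ the sum of the blocks converges uniformly. Its limit is $g$, since $m$ has support $E$.
\end{proof}

Under (A1), the weight $\rho$ itself may have infinite mass. For $0<\eta\le1$, let $m_\eta$ be the probability measure on $D$ with density proportional to $\prod_ip_i^{\alpha_i+\eta}$.

\begin{lemma}\label{mass}
Under (A1), Lemma \ref{embed} applies to $m_\eta$ with $\varepsilon=c\eta^d$ and with $L$ independent of $\eta$.
\end{lemma}

\begin{proof}
It suffices to show $\int_D\prod_ip_i^{\alpha_i+\eta}dx\le C\eta^{-d}$. We argue as in \cite{Ati}. By Hironaka's theorem there is a proper analytic map onto a neighbourhood of $E$ with two properties. It is an isomorphism outside $\{p_1\cdots p_k=0\}$. Its Jacobian and the pullbacks of the $p_i$ are locally units times monomials.

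Cover the preimage of $E$ by finitely many such coordinate cubes. In each cube the preimage of $D$ is a union of orthants, up to a null set. If it is nonempty, the integral over it is comparable to $\prod_{j=1}^d\int_0^1y^{A_j+B_j\eta-1}dy$, with constants $A_j$ and $B_j\ge0$. By (A1), $A_j+B_j\eta>0$ for all $\eta>0$. Hence $A_j+B_j\eta\ge c\eta$ for $\eta\le1$.
\end{proof}

\section{The corresponding semigroup}\label{S4}

Let $G^\eta=G+\frac\eta2\sum_ih_i\cdot\nabla$. This is the generator with exponents $\alpha_i+\eta$.

\begin{prop}\label{decomp}
Let $D\subset K$, and assume the hypotheses of Theorem \ref{main}. Then \eqref{en} holds for $L=G^\eta$ and $m=m_\eta$, with constants independent of $\eta\in(0,1]$. If $\rho$ is integrable, it also holds for $\eta=0$.
\end{prop}

\begin{proof}
Condition \eqref{tang} is a linear system with polynomial coefficients for the unknowns $(a,h_1,\dots,h_k)$. By Malgrange's theorem \cite[Chapter VI]{Mal}, the ring of smooth germs at a point is flat over the ring of analytic germs. The latter is flat over the polynomial ring. Thus every smooth solution of such a system is locally a combination of polynomial solutions with smooth coefficients. A partition of unity gives, near $E$, a finite sum
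\[
(a,h_1,\dots,h_k)=\sum_\nu c_\nu\,(a_\nu,h_{\nu1},\dots,h_{\nu k}).
\]
Here the $c_\nu$ are smooth and $(a_\nu,h_{\nu1},\dots,h_{\nu k})$ are polynomial solutions of \eqref{tang}. The $a_\nu$ are symmetric, but need not be positive semidefinite. In the same way, every tangential field is a smooth combination of polynomial fields $u_\nu$ for which all $u_\nu\cdot\nabla p_i/p_i$ are polynomials.

From now on $\rho$ and $G_0$ refer to the exponents $\alpha_i+\eta$. For tangential $u$, the operator $V[u]=u\cdot\nabla+\frac12\dv_\rho u$ is anti-Hermitian by Lemma \ref{ibp} (ii). By Lemma \ref{key} (i), $V[u_\nu]\in\Psi^1$. Lemmas \ref{key} (ii) and \ref{calc} then show that $u\cdot\nabla$ and $V[u]$ belong to $\Psi^1$ for every tangential $u$.

Let $G_{0,\nu}$ be the operator $G_0$ built from $a_\nu$. It is analytic, and it is Hermitian by Lemma \ref{ibp} (i). So it lies in $\Psi^2$. We have
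\[
G_0=\sum_\nu\Big(c_\nu G_{0,\nu}+\tfrac12(a_\nu\nabla c_\nu)\cdot\nabla\Big),
\]
and each $a_\nu\nabla c_\nu$ is tangential. Therefore $G_0\in\Psi^2$. It is Hermitian and nonpositive by Lemma \ref{ibp} (i).

Finally, Lemma \ref{ibp} (iii) applied to $|f|^2$ gives $\re\langle w\cdot\nabla f,f\rangle\le C\|f\|^2$. So Proposition \ref{energy} applies with $S=G_0$, $V=V[v]$ and $c=-\frac12\dv_\rho v$. All coefficients are affine in $\eta$, and the estimates used do not depend on the measure. This gives the uniformity.
\end{proof}

In the first case of the next theorem, neither the measure nor its support is restricted.

\begin{thm}\label{esa}
The operator $(G,C_c^\infty(\RR^d))$ is essentially self-adjoint in $L^2(m)$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The coefficients $a,b$ are real-analytic on $\RR^d$, and $m$ is a Radon measure with $\int g\,Gf\,dm=-\int\Gamma(f,g)\,dm$ for $f,g\in C_c^\infty(\RR^d)$. On the support of $m$, $a$ is positive semidefinite and $|a(x)|\le C(1+|x|^2)$.
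\item The hypotheses of Theorem \ref{main} (iii) hold.
\end{enumerate}
\end{thm}

\begin{proof}
In case (b), the symmetry relation of (a) follows from Lemma \ref{ibp} (i). For a ball $B$ with $m(B)>0$, let $G_B=\phi^2G+\Gamma(\phi^2,\cdot)$. On functions smooth near $\overline B$ this operator is symmetric in $L^2(B,m)$, with form $\EE_B(f,g)=\int_B\phi^2\Gamma(f,g)\,dm$.

Take $B$ small and rescale it into $K$. In case (a), $G_B$ is then analytic, and \eqref{en} holds by Lemma \ref{key} and Proposition \ref{energy}. In case (b), \eqref{en} holds for the equivalent measure $\rho\,dx$ by Proposition \ref{decomp}. So for large $\lambda$ and $f\in\PP$, the functions $u_n=(\lambda-\Pi_nG_B\Pi_n)^{-1}\Pi_nf$ are bounded in $H^4$, and $(\lambda-G_B)u_n\to f$. Thus $\lambda-G_B$ has dense range.

Let $u\in L^2(m)$ be real and orthogonal to $(1-G)C_c^\infty(\RR^d)$. We must show that $u=0$. For $\chi\in C_c^\infty(B)$, $\psi=\chi\phi^2$ and smooth $f$ we have
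\[
\int\chi u\,G_Bf\,dm=\int u\big(\psi f-2\Gamma(\psi,f)-fG\psi+\chi\Gamma(\phi^2,f)\big)\,dm .
\]
The right side is continuous in $f$ for the form norm of $\EE_B$, because $\phi$ is bounded below on the support of $\chi$. By the Riesz theorem, some $g$ in the closed form domain satisfies $\int_B(g-\chi u)(\lambda-G_B)f\,dm=0$ for all such $f$. Since the range is dense, $g=\chi u$.

Multiplying by a cutoff and using a partition of unity, we conclude that $\chi u$ lies in the domain $D(\EE)$ of the closure of $\EE$ for every $\chi\in C_c^\infty(\RR^d)$. We may therefore test the equation for $u$ with $\chi^2u$. The product rule gives
\[
\int\chi^2u^2\,dm+\EE(\chi u,\chi u)=\int u^2\,\Gamma(\chi,\chi)\,dm .
\]
Replace $\chi$ by $\chi(\cdot/R)$, where $\chi=1$ near $0$. The right side tends to $0$ by dominated convergence, so $u=0$.
\end{proof}

The following corollary is a multidimensional counterpart of the density results in \cite{GS}.

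\begin{cor}
In case (b), let $a$ be positive definite on $D$. Then $C_c^\infty(\RR^d)$ is dense in the space of all $u\in H^1_{\mathrm{loc}}(D)$ with $\int(u^2+\Gamma(u,u))\,dm<\infty$.
\end{cor}

\begin{proof}
For such $u$ and $f\in C_c^\infty(\RR^d)$, the cutoffs from Lemma \ref{ibp} give $\int\Gamma(u,f)\,dm=-\int u\,Gf\,dm$. If $u$ is orthogonal to $C_c^\infty(\RR^d)$ in this space, it is therefore orthogonal to the range of $1-G$ in $L^2(m)$. Hence $u=0$.
\end{proof}

\section{The corresponding process}\label{S5}

\subsection{Uniqueness and regularity}

The Jacobi semigroup maps polynomials to polynomials. In our setting this remains true up to a rapidly decreasing error.

\begin{prop}\label{approx}
Let $D\subset K$, and assume the hypotheses of Theorem \ref{main}. Fix $f\in C^\infty(\RR^d)$, $t>0$ and $j\ge1$. There are polynomials $q_n$ of degree at most $2n$ such that every solution $X$ for $G$ satisfies
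\[
|\Ex f(X_t)-\Ex q_n(X_0)|\le Cn^{-j}.
\]
\end{prop}

\begin{proof}
Let $M$ be large enough for (P2) and Lemma \ref{embed}. Put $\eta=n^{-M-j}$, and fix an integer $s\ge(d+1)(M+j)$. We work in the scale of $m_\eta$. For large $l$, define
\[
u(\tau)=\exp(\tau\,\Pi_lG^\eta\Pi_l)\,\Pi_lf,\qquad r(\tau)=(1-\Pi_l)G^\eta u(\tau),\qquad0\le\tau\le t .
\]
The function $u$ is smooth near $E$, and $\partial_\tau u=G^\eta u-r$ on $E$. By Proposition \ref{decomp} and Lemma \ref{key} (ii), the norms $\|f\|_s$, $\|u(\tau)\|_{s+3}$ and $\|r(\tau)\|_s$ are bounded independently of $\eta$, $l$ and $\tau$. Since $\Pi_lr=0$, Lemmas \ref{embed} and \ref{mass} allow us to choose $l$ so large that
\[
\|u(0)-f\|_E+\sup_{\tau\le t}\|r(\tau)\|_E\le\eta .
\]
By Proposition \ref{exist}, there is a solution for $G^\eta$ from each point of $E$. It\^o's formula along these solutions gives $\|u(\tau)\|_E\le\|f\|_E+(1+t)\eta$.

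Let $q(\tau)$ be the Taylor polynomial of degree $2n$ of $\Pi_nu(\tau)$. Since $\|\Pi_nu(\tau)\|_\HH\le Ce^n$, the bounds \eqref{tail} and \eqref{taylor} yield
\[
\|u(\tau)-q(\tau)\|_{C^1}\le C\eta^{-d}n^{M-s}+Ce^{-n}\le Cn^{-j}.
\]
So $q(\tau)$ is bounded on $E$, and (P2) gives $\|\nabla u(\tau)\|_E\le Cn^M$. Consequently
\[
\|(\partial_\tau-G)u(\tau)\|_E\le\eta+C\eta\,n^M\le Cn^{-j}.
\]
It\^o's formula for $u(t-\tau,X_\tau)$ now proves the claim with $q_n=q(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{approx} and a dilation, on bounded domains the initial law determines the one-dimensional distributions. So Lemma \ref{local} gives (i). Applying the proposition with $X_0=x$ and using (P3) gives (ii).

In (iii), essential self-adjointness is Theorem \ref{esa}. The closure of $\EE$ is a regular, strongly local Dirichlet form on $L^2(E,m)$, so it has an associated Hunt process \cite[Chapter 7]{FOT}. Its generator extends $G$. Using a countable dense family of test functions, we see that this process solves the martingale problem for $G$ from $m$-almost every point. It is conservative by the cutoff argument of Proposition \ref{exist}. By (i), its law is $P_x$ for $m$-almost every $x$. Hence the two semigroups agree on $L^2(m)$.
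\end{proof}

\subsection{State-dependent exponents}

By Lemma \ref{local}, it suffices to prove Theorem \ref{variable} for the operator $\phi^2G$ on a small ball. We rescale the ball into $K$ and denote the operator by $G$ again. We also absorb $v$ into $w$, since tangential fields are entering. Then $G=G_0+w\cdot\nabla$, and both summands are analytic.

Let $m$ be the probability measure proportional to $1_D\rho\,dx$. If the ball is small enough, the integrability hypothesis gives $\int e^{c\ell}dm<\infty$ for some $c>0$. Now $G_0$ is symmetric only up to a logarithmic drift. The following lemma replaces the reflection argument of Lemma \ref{key}.

\begin{lemma}\label{range}
Let $J\ge1$ and $\log n\le J\le n$, and put $\varepsilon=J/n$. There is $C_1$, independent of $J$ and $n$, such that
\[
\re\langle e^{\varepsilon N}\Pi_nGe^{-\varepsilon N}f,f\rangle\le C_1J^2\|f\|^2\qquad(f\in\PP_n).
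\]
\end{lemma}

\begin{proof}
Let $f\in\PP_n$ with $\|f\|=1$. By \eqref{nik}, $\|f\|_E\le Cn^M$. Splitting the integral where $\ell$ equals a large multiple of $J$, we get $\|\ell f\|\le CJ$. Put $\varrho^2=\int\Gamma(f,\bar f)\,dm$. Lemma \ref{ibp} gives, with $\kappa=CJ$,
\begin{equation}\label{parab}
|\langle G_0f,f\rangle+\varrho^2|\le\kappa\varrho,\qquad\re\langle w\cdot\nabla f,f\rangle\le\kappa .
\end{equation}
The function $\omega(\zeta)=|\re\sqrt\zeta|$ is subharmonic on $\mathbb C$, and $2\omega(\zeta)^2=|\zeta|+\re\zeta$. The inequality $|\zeta+\varrho^2|\le\kappa\varrho$ implies $\omega(\zeta)\le2\kappa$. Indeed, if $\varrho\le2\kappa$, then $|\zeta|+\re\zeta\le2\kappa\varrho$. Otherwise $|\zeta|+\re\zeta=(\operatorname{Im}\zeta)^2/(|\zeta|-\re\zeta)\le\kappa^2$.

The function $F(z)=\langle e^{zN}\Pi_nG_0e^{-zN}f,f\rangle$ is entire and bounded on $0\le\re z\le1$. Applying \eqref{parab} to $e^{-zN}f$ gives $\omega(F)\le2\kappa$ on $\re z=0$. Lemma \ref{bern} gives $\omega(F)\le Cn$ on $\re z=1$. By the maximum principle in the strip,
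\[
\re F(\varepsilon)\le\omega(F(\varepsilon))^2\le(2\kappa+Cn\varepsilon)^2\le CJ^2 .
\]
For $w\cdot\nabla$, the real part of the corresponding function is harmonic. It is at most $\kappa$ on $\re z=0$ and at most $Cn$ on $\re z=1$. So it is at most $CJ$ at $z=\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variable}]
Let $X,X'$ be solutions with the same initial law. For large real $J$, put $\lambda=(C_1+1)J^2$ and
\[
\Lambda(g)=\int_0^\infty e^{-\lambda t}\big(\Ex g(X_t)-\Ex g(X_t')\big)\,dt .
\]
Then $\Lambda((\lambda-G)u)=0$ for $u\in\PP$. On $\HH$ consider the norms $|g|_n=\|g\|+e^{-n}\|g\|_\HH$, and let $d(n)$ be the dual norm of $\Lambda$. By \eqref{nik}, $d(n)\le Cn^M$.

Let $\log n\le J\le n$, $\varepsilon=J/n$ and $|g|_{n/2}\le1$. Define $u=(\lambda-\Pi_nG\Pi_n)^{-1}\Pi_ng$. By Lemma \ref{range} and H\"older's inequality,
\[
\|e^{\varepsilon N}u\|\le\|e^{\varepsilon N}g\|\le\|g\|^{1-\varepsilon}\|g\|_\HH^\varepsilon\le e^{J/2}.
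\]
Hence $\|u\|_\HH\le e^{n-J/2}$. The remainder $r=g-(\lambda-G)u$ equals $(1-\Pi_n)(g+Gu)$. So \eqref{eN} and Lemma \ref{bern} give
\[
|r|_n\le2e^{-n}\|g+Gu\|_\HH\le Cn^2e^{-J/2}.
\]
Since $\Lambda(g)=\Lambda(r)$, we have proved $d(n/2)\le Cn^2e^{-J/2}d(n)$.

We apply this with $n=2^iJ$ for $1\le i\le\lfloor J/10\rfloor$. For large $J$, all these $n$ satisfy $\log n\le J$ and $Cn^2\le e^{J/4}$. Therefore
\[
d(J)\le e^{-\lfloor J/10\rfloor J/4}\,Ce^{MJ}\le e^{-J^2/50}=e^{-t_0\lambda},\qquad t_0=\frac1{50(C_1+1)} .
\]

For a polynomial $q$, put $\psi(t)=\Ex q(X_t)-\Ex q(X_t')$. The function $z\mapsto\int_0^{t_0}e^{z(t_0-t)}\psi(t)\,dt$ is entire and of exponential type. It is bounded on the closed left half-plane and, by the last estimate, on the positive real axis. By the Phragm\'en--Lindel\"of theorem it is constant. It tends to $0$ at $-\infty$, so it vanishes. Hence $\psi=0$ on $[0,t_0]$.

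Thus $X_t$ and $X_t'$ have the same law for $t\le t_0$. Since $t_0$ does not depend on the initial law, we may iterate. Lemma \ref{local} completes the proof.
\end{proof}

\subsection{Examples}

\begin{ex}[Wright--Fisher processes]
On the simplex put $x_0=1-\sum_{i=1}^dx_i$ and $\partial_0=0$. Let $c_{ij}$ be smooth and nonnegative on $E$, let $\theta_i\ge0$, and let $v$ be tangential, for instance a selection term. Theorem \ref{main} applies to
\[
G=\frac12\sum_{0\le i<j\le d}c_{ij}(x)\Big(x_ix_j(\partial_i-\partial_j)^2+(\theta_ix_j-\theta_jx_i)(\partial_i-\partial_j)\Big)+v\cdot\nabla ,
\]
with $p_i=x_i$ and $\alpha_i=\theta_i-1$. The resampling rates $c_{ij}$ may vanish on arbitrary closed sets.
\end{ex}

\begin{ex}[Nonlinear Wishart processes]
On the cone of positive semidefinite $n\times n$ matrices consider
\[
dX=\sqrt X\,dW\sqrt{Q(X)}+\sqrt{Q(X)}\,dW^\top\sqrt X+\big(\delta Q(X)+A(X)X+XA(X)^\top\big)\,dt .
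\]
Here $A$ is smooth and bounded, and $Q$ is smooth, positive semidefinite on the cone and of linear growth. For constant $Q$ and $A=0$, the generator is $G_0$ with $p=\det$ and $\alpha=(\delta-n-1)/2$. This identity is linear in $Q$, so in general the two operators differ by a tangential field. Condition (A1) reads $\delta\ge n-1$. In this range the equation is therefore unique in law from every matrix, including $0$, whatever the rank of $Q$.
\end{ex}

\begin{ex}[Cusps]
For $n\ge3$, let $p=x^n-y^2$ and $D=\{p>0,\ x>0\}$. The matrix
\[
a=\begin{pmatrix}4x&2ny\\2ny&n^2x^{n-1}\end{pmatrix}
\]
satisfies \eqref{tang} with $h=(4n,0)$, and the drift of $G_0$ is $(2+n+2n\alpha,\,0)$. Condition (A1) reads $\alpha\ge-\frac12-\frac1n$. This says exactly that the first component of the drift is nonnegative, which is necessary for a solution to exist from the tip. So (A1) is sharp here. Theorem \ref{main} also applies if $a$ is replaced by any smooth matrix which is positive semidefinite on $E$ and satisfies \eqref{tang}, provided (A3) holds; otherwise it applies after the localization of Section \ref{S2}.
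\end{ex}

\end{document}
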